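\documentclass[draftclsnofoot,onecolumn]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\vm}[1]{\mathbf{#1}}
\newcommand{\DoF}{\mathsf{DoF}}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\HF}{\hat H}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cZ}{\mathcal{Z}}

\begin{document}

\title{Interference Channels with Backhaul Cooperation:\\ The Five--User Trade--Off and a Converse for Odd $K$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the $K$--user interference channel with $M$ antennas per node, in which either the receivers or the transmitters cooperate over a backhaul. The optimal degrees of freedom (DoF) per user, as a function of the backhaul load $\alpha$ per user, is known for even $K$. For odd $K\ge3$ it has been known only for three single-antenna users.
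We determine it for $K=3$ and $K=5$, for every $M$ and on either side of the channel. For five users it equals $\min\{M,M/2+\alpha/3\}$, the same as for four users. Thus neither of the earlier bounds is tight, and centralized processing is not optimal.
The achievable scheme writes the inverse channel as a cyclic recursion and solves it layer by layer, with the messages of each even layer serving as side information for the next layer.
The converse rests on a new entropy inequality for five nodes, which is stronger than the bounds obtained from cuts.
For every odd $K\ge7$ it reduces the largest gap between the upper and lower bounds from $M/(2K)$ to less than $5M/(6K^2)$. The exact trade--off for these $K$ remains open.
\end{abstract}

\begin{IEEEkeywords}
Backhaul Cooperation, Cooperation Alignment, Degrees of Freedom, Entropy Inequalities.
\end{IEEEkeywords}

\section{Introduction}
The throughput of a dense wireless network is governed by interference. With \emph{interference alignment} \cite{cj,motahari,maddah}, each user of a generic interference channel keeps half of its interference-free degrees of freedom (DoF), however many users there are. The other half can be recovered if the base stations cooperate over their backhaul. How much backhaul traffic does this take?

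Let $\DoF^*$ be the optimal rate per user and $\alpha$ the backhaul load per user, both normalized by the logarithm of the transmit power. In \cite{wtrx} and \cite{wttx}, Wang and Tse treat two single-antenna users with cooperating receivers and with cooperating transmitters. In both cases their results give
\begin{equation}\label{eq:two}
\DoF^*(\alpha)=\min\Big\{1,\frac{1+\alpha}{2}\Big\}.
\end{equation}
Two cooperating receivers with multiple antennas are treated in \cite{aaw}.

In \cite{nmc}, Ntranos, Maddah-Ali and Caire show that \eqref{eq:two} also holds for three single-antenna users. Their scheme, \emph{cooperation alignment}, splits each signal into many sub-streams and resolves them successively by passing messages around the three nodes. It needs less backhaul than the \emph{centralized scheme}, in which one node gathers all the data, inverts the channel and returns the results.

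In \cite{kmk}, Kananian, Maddah-Ali and Khalaj consider $K$ users with $M$ antennas per node. By time-sharing between interference alignment and the centralized scheme, they obtain
\begin{equation}\label{eq:lower}
\DoF^*(\alpha)\ge\min\Big\{M,\frac12\Big(M+\frac{K}{2(K-1)}\alpha\Big)\Big\}.
\end{equation}
By cutting the nodes into two groups, they prove that \eqref{eq:lower} is an equality for even $K$. For odd $K$ the same method gives only
\begin{equation}\label{eq:oldupper}
\DoF^*(\alpha)\le\min\Big\{M,\frac{K+1}{2K}\Big(M+\frac{\alpha}{2}\Big)\Big\}.
\end{equation}
To our knowledge, this gap has not been closed for any odd $K\ge5$. There are two natural guesses. The load at which \eqref{eq:oldupper} reaches $M$ might suffice for full DoF, as it does in \cite{nmc}. Or three users might be the only case in which the centralized scheme can be beaten.

In this paper, we show that both guesses are false. For five users, full DoF requires a load of exactly $3M/2$, whereas \eqref{eq:oldupper} allows $4M/3$ and the centralized scheme uses $8M/5$. We determine the whole five--user trade--off, extend the three--user result to any number of antennas, and strengthen the converse for all larger odd $K$.

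For the achievability, we keep the monomial signaling of real interference alignment \cite{motahari,maddah}, the decoding of integer combinations from \cite{nw}, and the layer-by-layer message passing of \cite{nmc}. Monomials adapted to the inverse of a channel also appear in \cite{sa}. Our monomials are built from the coefficients of a cyclic recursion for the inverse channel, which resembles a tail-biting trellis \cite{cfv}. The new step is a schedule that solves this recursion with two messages per node in even layers and only one in odd layers.

For the converse, we follow a signed sum of twelve entropies as the backhaul messages are sent. The sum must be large at the end, and each message can raise it only by a controlled amount. Entropy arguments that go beyond cuts are known for multiple unicast in undirected networks \cite{jvy,hkl,liu}. Our inequality differs from these in that it uses the intersections of the spaces of linear forms known at the nodes.

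Section~\ref{sec:model} describes the model and Section~\ref{sec:main} states the results. Section~\ref{sec:five} develops the five--user inequality on which the converse rests. Section~\ref{sec:proof} proves the theorems, and the appendices contain the supporting lemmas.

\section{Problem Formulation}\label{sec:model}
We use the fully connected model of \cite{nmc,kmk}. There are $K$ transmitter--receiver pairs, and every node has $M$ antennas. At time $t$, receiver $i$ observes
\begin{equation}
\vm y_i(t)=\sum_{j=1}^K\vm H_{ij}\vm x_j(t)+\vm z_i(t)=\vm H_i\vm x(t)+\vm z_i(t).
\end{equation}
Here $\vm H_i$ is the $i$th block row of $\vm H\in\mathbb C^{KM\times KM}$, and the noise entries are i.i.d.\ $\mathcal{CN}(0,1)$. The matrix $\vm H$ is constant and known to all nodes. ``Almost every $\vm H$'' refers to Lebesgue measure, so our results hold with probability one when the channel coefficients have a joint density.

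The messages $W_i\in\{1,\dots,2^{nR_i}\}$ are independent and uniform. Every codeword satisfies $\frac1n\sum_{t=1}^n\|\vm x_i(t)\|^2\le P$. The nodes on one side of the channel cooperate in $n$ rounds. In round $t$, node $i$ sends a message $m_{i\to j}(t)$ from a finite alphabet to each node $j\ne i$.

\subsection{Receivers Cooperation}
The codeword $\vm x_i^n$ is a function of $W_i$. The message $m_{i\to j}(t)$ is a function of $\vm y_i^{t-1}$ and of the backhaul messages that receiver $i$ obtained before round $t$. Receiver $i$ estimates $W_i$ from $\vm y_i^n$ and all its incoming backhaul messages.

\subsection{Transmitters Cooperation}
The message $m_{i\to j}(t)$ is a function of $W_i$ and of the backhaul messages that transmitter $i$ obtained before round $t$. The codeword $\vm x_i^n$ is a function of $W_i$ and all the incoming backhaul messages. Receiver $i$ estimates $W_i$ from $\vm y_i^n$ alone.

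\subsection{Capacity and DoF Region}
The link from $i$ to $j$ has rate $R_b^{[i,j]}=\frac1nH(m_{i\to j}(1),\dots,m_{i\to j}(n))$. A rate vector is achievable with backhaul budget $L$ if there are codes with vanishing error probability and
\begin{equation}\label{eq:budget}
\frac1K\sum_{i\ne j}R_b^{[i,j]}\le L.
\end{equation}
For a budget $L(P)$ and achievable rates $R_i(P)$, put
\[
\alpha=\lim_{P\to\infty}\frac{L(P)}{\log P},\qquad
\DoF=\liminf_{P\to\infty}\frac{\sum_iR_i(P)}{K\log P}.
\]
The supremum of $\DoF$ at load $\alpha$ is $\DoF^*(\alpha)$. We write $\alpha^*$ for the least load with $\DoF^*(\alpha^*)=M$.

\section{Main Results}\label{sec:main}
The following results hold for every $M\ge1$ and almost every $\vm H$, both for receivers cooperation and for transmitters cooperation. The converse statements apply to all codes, linear or not.

\begin{theorem}\label{thm:exact}
For every $\alpha\ge0$, the three--user and five--user trade--offs are
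\begin{align}
\DoF^*(\alpha)&=\min\Big\{M,\frac M2+\frac\alpha2\Big\},&&K=3,\label{eq:K3}\\
\DoF^*(\alpha)&=\min\Big\{M,\frac M2+\frac\alpha3\Big\},&&K=5.\label{eq:K5}
\end{align}
\end{theorem}

\begin{theorem}\label{thm:odd}
For every odd $K\ge5$ and every $\alpha\ge0$,
\begin{equation}\label{eq:new}
\DoF^*(\alpha)\le\min\Big\{M,\frac12\Big(M+\frac{3K^2+5}{6K(K-1)}\alpha\Big)\Big\}.
\end{equation}
\end{theorem}

\begin{remark}
The case $M=1$ of \eqref{eq:K3} is due to \cite{nmc}. Formula \eqref{eq:K5} coincides with the four--user trade--off of \cite{kmk}. So a fifth user costs nothing per user, just as a third does not. Together with \cite{kmk}, Theorem~\ref{thm:exact} settles every $K\le6$.
\end{remark}

The difference between the right-hand sides of \eqref{eq:new} and \eqref{eq:lower} is largest where \eqref{eq:new} first reaches $M$. Evaluating it there gives the following.

\begin{corollary}\label{cor:gap}
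For odd $K\ge5$ and every $\alpha$, the lower bound \eqref{eq:lower} is within $\frac{5M}{2(3K^2+5)}$ of $\DoF^*(\alpha)$. Moreover,
\begin{equation}\label{eq:alpha}
\frac{6K(K-1)}{3K^2+5}M\le\alpha^*\le\frac{2(K-1)}{K}M.
\end{equation}
\end{corollary}

\begin{remark}
The gap between \eqref{eq:lower} and \eqref{eq:oldupper} is as large as $M/(2K)$. The bound \eqref{eq:new} is exact at $\alpha=0$, and it is strictly smaller than \eqref{eq:oldupper} whenever it is below $M$. In particular, the load $2M(K-1)/(K+1)$ permitted by \eqref{eq:oldupper} does not give full DoF for any odd $K\ge5$. Table~\ref{tab:alpha} lists the first cases.
\end{remark}

\begin{table}[t]
\centering
\caption{Bounds on $\alpha^*/M$.}\label{tab:alpha}
\begin{tabular}{c|cccc}
\hline
&$K=3$&$K=5$&$K=7$&$K=9$\\\hline
From \cite{kmk}&$[1,\,1.334]$&$[1.333,\,1.6]$&$[1.5,\,1.715]$&$[1.6,\,1.778]$\\
This paper&$1$&$1.5$&$[1.657,\,1.715]$&$[1.741,\,1.778]$\\\hline
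\end{tabular}
\end{table}

\begin{remark}
We do not determine the trade--off for odd $K\ge7$. Theorem~\ref{thm:exact} raises the question whether $K$ users always have the same trade--off as $K-1$ users when $K$ is odd. This would give $\alpha^*=2M(K-2)/(K-1)$, which lies strictly between the bounds in \eqref{eq:alpha} for $K\ge7$. We can neither prove nor refute it.
\end{remark}

\section{A Five--User Entropy Inequality}\label{sec:five}
Fix $P\ge2$ and a code of length $n$ with error probability $\epsilon$, and let $R=\sum_iR_i$. The symbol $\eta$ denotes a quantity bounded by $c(n+\epsilon nR)$, where $c$ depends only on $\vm H$ and may change from line to line. Such terms do not affect the DoF.

Let $\cV$ be the space of linear forms in $\vm x\in\mathbb C^{KM}$. Let $\cZ_i\subseteq\cV$ be the span of the entries of $\vm x_i$ and of $\vm H_i\vm x$. Only finitely many subspaces $\cL\subseteq\cV$ will occur, and we fix a basis for each. We write $[\cL]$ for the array of the values $\fl{\lambda(\vm x(t))}$, where $\lambda$ runs over that basis and $1\le t\le n$. The floor acts on real and imaginary parts.

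Lemma~\ref{lem:common} lets us treat the two kinds of cooperation together. Its proof is in Appendix~\ref{app:common}.

\begin{lemma}\label{lem:common}
There are a random variable $F$ and discrete random variables $S_1,\dots,S_K$ with the following properties. Write $\HF(\cdot)=H(\cdot\,|F)$, and let the \emph{view} $V_i$ consist of $S_i$ and all backhaul messages sent or received by node $i$.
\begin{enumerate}
\item[(a)] Each message sent by node $i$ is a function of $F$, $S_i$ and the messages it received in earlier rounds.
\item[(b)] $\HF(S_i)\le nM\log P+\eta$.
\item[(c)] $\HF([\cZ_i]\,|\,V_i)\le\eta$.
\item[(d)] $\HF([\cV])\ge nR-\eta$.
\end{enumerate}
\end{lemma}

We say that $U$ \emph{knows} $\cL$ if $\HF([\cL]\,|\,U)\le\eta$. The rounded value of a fixed linear combination of forms is determined, up to a bounded number of choices, by the rounded values of those forms. Hence, if $U$ knows $\cL$ and $U'$ knows $\cL'$, then $(U,U')$ knows every subspace of $\cL+\cL'$. By (d), every $U$ that knows $\cV$ has $\HF(U)\ge nR-\eta$.

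\begin{lemma}\label{lem:rules}
\begin{enumerate}
\item[(a)] Suppose $U$ knows $\cL$, $U'$ knows $\cL'$, and $\cL+\cL'=\cV$. If each of $U$ and $U'$ determines $G$, then
\[
\HF(U)+\HF(U')\ge nR+\HF(G,[\cL\cap\cL'])-\eta.
\]
\item[(b)] If $\cL_1+\cL_2+\cL_3=\cV$, then for any $G_1,G_2,G_3$ of finite entropy,
\[
\sum_{l=1}^3\HF([\cL_l]\,|\,G_l)\ge nR-\HF(G_1,G_2,G_3)-\eta.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), put $G'=(G,[\cL\cap\cL'])$. Adjoining $G'$ to $U$ or to $U'$ adds at most $\eta$ to the entropy. By submodularity,
\[
\HF(U,G')+\HF(U',G')\ge\HF(U,U',G')+\HF(G'),
\]
and $(U,U')$ knows $\cV$. For (b), the left-hand side is at least $\HF([\cL_1],[\cL_2],[\cL_3]\,|\,G_1,G_2,G_3)$, and the three arrays together know $\cV$.
\end{proof}

Now let $K=2s+5$ with $s\ge0$. Partition the users into a core $\cC=\{1,\dots,5\}$ and two sets $\cA,\cB$ of size $s$. Consider the following eight subsets of the core, written without braces:
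\[
\mathfrak F=\{1,\ 23,\ 24,\ 25,\ 14,\ 15,\ 34,\ 35\}.
\]
Every core node lies in exactly three of them. The only pairs missing from $\mathfrak F$ are $12$, $13$ and $45$. For $\cJ\in\mathfrak F$, define
\[
U_\cJ=(V_i:i\in\cJ\cup\cA),\qquad \cU_\cJ=\sum_{i\in\cJ\cup\cA}\cZ_i.
\]
By Lemma~\ref{lem:common}(c), $U_\cJ$ knows $\cU_\cJ$.

Let $m_{ij}$ denote all messages exchanged between $i$ and $j$, in both directions, and let $V_\cA=(V_i:i\in\cA)$. The three missing pairs enter through the variables
\begin{equation}\label{eq:G}
\begin{aligned}
G_1&=(V_\cA,m_{12},m_{13}),&&\text{determined by each of }U_1,\ U_{23},\\
G_2&=(V_\cA,m_{12},m_{45}),&&\text{determined by each of }U_{14},\ U_{15},\ U_{24},\ U_{25},\\
G_3&=(V_\cA,m_{13},m_{45}),&&\text{determined by each of }U_{14},\ U_{15},\ U_{34},\ U_{35}.
\end{aligned}
\end{equation}
With $G_0=(G_1,G_2,G_3)$, define
\begin{equation}\label{eq:Psi}
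\Psi=\sum_{\cJ\in\mathfrak F}\HF(U_\cJ)+\HF(G_0)-\sum_{l=1}^3\HF(G_l).
\end{equation}

\begin{lemma}\label{lem:final}
For almost every $\vm H$, we have $\Psi\ge6nR-\eta$.
\end{lemma}
\begin{proof}
Put
\begin{equation}\label{eq:L}
\begin{gathered}
\cL_1=\cU_1\cap\cU_{23},\qquad\cL_2=\cU_{24}\cap\cU_{25},\\
\cL'=\cU_{14}\cap\cU_{15},\qquad\cL''=\cU_{34}\cap\cU_{35},\qquad\cL_3=\cL'\cap\cL''.
\end{gathered}
\end{equation}
By Lemma~\ref{lem:position} in Appendix~\ref{app:algebra}, in each of these five intersections the two subspaces sum to $\cV$, and $\cL_1+\cL_2+\cL_3=\cV$. Five applications of Lemma~\ref{lem:rules}(a) give
\begin{align*}
\HF(U_1)+\HF(U_{23})&\ge nR+\HF(G_1,[\cL_1])-\eta,\\
\HF(U_{24})+\HF(U_{25})&\ge nR+\HF(G_2,[\cL_2])-\eta,\\
\HF(U_{14})+\HF(U_{15})&\ge nR+\HF(G_3,[\cL'])-\eta,\\
\HF(U_{34})+\HF(U_{35})&\ge nR+\HF(G_3,[\cL''])-\eta,\\
\HF(G_3,[\cL'])+\HF(G_3,[\cL''])&\ge nR+\HF(G_3,[\cL_3])-\eta.
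\end{align*}
The chain rule and Lemma~\ref{lem:rules}(b) give
\[
\sum_{l=1}^3\HF(G_l,[\cL_l])\ge nR+\sum_{l=1}^3\HF(G_l)-\HF(G_0)-\eta.
\]
Adding the six inequalities proves the lemma.
\end{proof}

The next lemma bounds $\Psi$ by the backhaul traffic.

\begin{lemma}\label{lem:growth}
Let $w_{ij}$ be the weights in Table~\ref{tab:w}, with $w_{ij}=0$ for all other ordered pairs. Then
\[
\Psi\le3KnM\log P+n\sum_{i\ne j}w_{ij}R_b^{[i,j]}+\eta.
\]
\end{lemma}

\begin{table}[t]
\centering
\caption{The terms of $\Psi$ that gain a message sent from $i$ to $j$.}\label{tab:w}
\begin{tabular}{l|cc|c|c}
\hline
Link&Positive terms&Negative terms&$w_{ij}$&Number of links\\\hline
$i\in\cB,\ j\in\cA$&9&3&6&$s^2$\\
$i\in\cC,\ j\in\cA$&6&3&3&$5s$\\
$i\in\cB,\ j\in\cC$&3&0&3&$5s$\\
$i,j\in\cC,\ \{i,j\}\in\mathfrak F$&2&0&2&$14$\\
$i,j\in\cC,\ \{i,j\}\notin\mathfrak F$&4&2&2&$6$\\\hline
\end{tabular}
\end{table}

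\begin{proof}
List the backhaul messages round by round, in any order within a round. For each of the twelve variables $X$ in \eqref{eq:Psi}, let $X(k)$ be obtained by deleting all messages after the $k$th. Let $\Psi(k)$ be the corresponding value of \eqref{eq:Psi}. The functional relations in \eqref{eq:G} hold for every $k$.

At $k=0$, each $G_l$ reduces to $S_\cA=(S_i:i\in\cA)$. Hence, by Lemma~\ref{lem:common}(b),
\begin{equation}\label{eq:start}
\Psi(0)\le6\HF(S_\cA)+\sum_{\cJ\in\mathfrak F}\sum_{i\in\cJ}\HF(S_i)\le(6s+15)nM\log P+\eta,
\end{equation}
and $6s+15=3K$.

Suppose the $k$th message $\mu$ goes from $i$ to $j$. Let $\kappa$ be its entropy given $F$ and the earlier messages from $i$ to $j$. We say that $X$ \emph{gains} $\mu$ if $\mu$ is a component of $X$ but the view $V_i$ is not. If $X$ does not gain $\mu$, its entropy is unchanged at step $k$, by Lemma~\ref{lem:common}(a). If $X$ gains $\mu$, it also contains the earlier messages on that link, so its entropy grows by $\HF(\mu\,|\,X(k-1))\le\kappa$.

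No variable gains a message with $i\in\cA$ or $j\in\cB$. In the remaining cases, the variables that gain $\mu$ are the $U_\cJ$ with $j\in\cJ\cup\cA$ and $i\notin\cJ$, together with the $G_l$ that contain $\mu$. Table~\ref{tab:w} counts them by their sign in \eqref{eq:Psi}.

If $U_\cJ$ determines $G_l$ and both gain $\mu$, then
\[
\HF(\mu\,|\,U_\cJ(k-1))-\HF(\mu\,|\,G_l(k-1))\le0.
\]
We match the negative terms that gain $\mu$ with distinct variables $U_\cJ$ of this kind, as follows.
\begin{itemize}
\item Let $j\in\cA$. If $i\in\cB$ or $i=5$, match $(G_1,G_2,G_3)$ with $(U_1,U_{24},U_{34})$. For $i=1,2,3,4$, use respectively
\[
(U_{23},U_{24},U_{34}),\quad(U_1,U_{14},U_{34}),\quad(U_1,U_{24},U_{14}),\quad(U_1,U_{25},U_{35}).
\]
\item Let $\{i,j\}=\{1,2\}$. Match $(G_1,G_2)$ with $(U_1,U_{14})$ if $j=1$, and with $(U_{23},U_{24})$ if $j=2$.
\item Let $\{i,j\}=\{1,3\}$. Match $(G_1,G_3)$ with $(U_1,U_{14})$ if $j=1$, and with $(U_{23},U_{34})$ if $j=3$.
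\item Let $\{i,j\}=\{4,5\}$. Match $(G_2,G_3)$ with $(U_{24},U_{34})$ if $j=4$, and with $(U_{25},U_{35})$ if $j=5$.
\end{itemize}
In every case exactly $w_{ij}$ positive terms that gain $\mu$ remain unmatched. Therefore $\Psi(k)-\Psi(k-1)\le w_{ij}\kappa$. By the chain rule, the values of $\kappa$ on the link from $i$ to $j$ sum to at most $nR_b^{[i,j]}$. Summing over $k$ and using \eqref{eq:start} completes the proof.
\end{proof}

\begin{remark}
The form of $\Psi$ was suggested by a rank computation with the subspaces $e_i\wedge\mathbb C^4$ of $\bigwedge^2\mathbb C^4$, for five vectors $e_i$ in general position, in the spirit of the Koszul flattenings of \cite{lo}. The proof above does not depend on that computation.
\end{remark}

\section{Proof of Theorems~\ref{thm:exact} and~\ref{thm:odd}}\label{sec:proof}
We first prove the upper bounds, and then construct the schemes for three and five users.

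\subsection{Converse Proof}
The views together know $\cV$, and given $F$ they are functions of $S_1,\dots,S_K$. Lemma~\ref{lem:common}(b) therefore gives $nR\le KnM\log P+\eta$, so $\DoF^*\le M$.

\medskip\noindent\textbf{Part I} (Odd $K\ge5$.)
Lemmas~\ref{lem:final} and~\ref{lem:growth} give
\begin{equation}\label{eq:weighted}
6R\le3KM\log P+\sum_{i\ne j}w_{ij}R_b^{[i,j]}+\frac\eta n.
\end{equation}
For almost every $\vm H$, this holds for all $K!$ labelings of the users. From Table~\ref{tab:w},
\[
\sum_{i\ne j}w_{ij}=6s^2+30s+40=\frac{3K^2+5}{2}.
\]
After averaging \eqref{eq:weighted} over the labelings, each of the $K(K-1)$ links has the same weight. By \eqref{eq:budget},
\[
6R\le3KM\log P+\frac{3K^2+5}{2(K-1)}L+c(1+\epsilon R).
\]
Let $\epsilon\to0$, divide by $6K\log P$, and let $P\to\infty$. This proves Theorem~\ref{thm:odd}. For $K=5$ the coefficient of $\alpha$ is $80/240=1/3$, which is the converse for \eqref{eq:K5}.

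\medskip\noindent\textbf{Part II} ($K=3$.)
By Lemma~\ref{lem:position}, $\cZ_1+\cZ_2=\cV$ and $(\cZ_1\cap\cZ_2)+\cZ_3=\cV$. Two applications of Lemma~\ref{lem:rules}(a), with $G$ constant, give
\[
\HF(V_1)+\HF(V_2)+\HF(V_3)\ge2nR-\eta.
\]
By Lemma~\ref{lem:common}(a) and (b), $\HF(V_i)\le nM\log P+n\sum_{j\ne i}R_b^{[j,i]}+\eta$. Hence $2R\le3M\log P+3L+\eta/n$, which is the converse for \eqref{eq:K3}.

\subsection{Achievable Schemes}
Interference alignment gives $\DoF^*(0)\ge M/2$ \cite{motahari,maddah}, which is the case $\alpha=0$ of \eqref{eq:lower}. By time-sharing, it suffices to find schemes whose DoF tends to $M$ and whose load tends to $M$ for $K=3$ and to $3M/2$ for $K=5$. In this subsection, user indices are taken modulo $K$.

\subsubsection{A Cyclic Form of the Inverse Channel}
To each node $j$ we attach an input $\vm u_j$, an output $\vm v_j$ and two auxiliary vectors $\vm p_j,\vm q_j$, all of length $M$. They satisfy
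\begin{align}
\vm p_j&=\vm A_j\vm u_j+\vm B_j\vm q_j,\label{eq:p}\\
\vm q_{j+1}&=\begin{cases}\vm p_j,&K=3,\\ \vm p_{j-1}+\vm D_j\vm q_j+\vm E_j\vm p_j,&K=5,\end{cases}\label{eq:q}\\
\vm v_j&=(\vm I+\vm C_j)\vm u_j+\vm q_j.\label{eq:v}
\end{align}
The entries of the $M\times M$ matrices $\vm A_j,\vm B_j,\vm C_j$, and of $\vm D_j,\vm E_j$ when $K=5$, are distinct indeterminates. We collect them in a vector $\theta$. In both cases its length is $\nu=K^2M^2$.

Eliminating $\vm p$ gives $(\vm I-\boldsymbol\Gamma)\vm q=\boldsymbol\Lambda\vm u$, where $\boldsymbol\Gamma$ and $\boldsymbol\Lambda$ are matrices over $\mathbb Z[\theta]$ that vanish at $\theta=0$. Put $\Delta_0=\det(\vm I-\boldsymbol\Gamma)$. Then
\begin{equation}\label{eq:T}
\vm v=\vm T(\theta)\vm u,\qquad\vm T=\vm T_0/\Delta_0,
\end{equation}
where $\vm T_0$ is a matrix over $\mathbb Z[\theta]$, $\vm T_0(0)=\vm I$ and $\Delta_0(0)=1$. The following lemma is proved in Appendix~\ref{app:algebra}.

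\begin{lemma}\label{lem:cyclic}
Let $K\in\{3,5\}$ and let $\mathcal N\subset\mathbb C^\nu$ have measure zero. For almost every $\vm H$, there is $\theta^*\in\mathbb C^\nu\setminus\mathcal N$ with $\Delta_0(\theta^*)\ne0$ and $\vm T(\theta^*)=\vm H^{-1}$.
\end{lemma}

\subsubsection{The Backhaul Protocol}
Fix a prime $Q$ and an integer $N\ge1$. Let $\cR$ be the quotient of $\mathbb F_Q[\theta]$ in which all monomials of degree greater than $N$ are set to zero. Its dimension over $\mathbb F_Q$ is $r(N)=\binom{N+\nu}{\nu}$. A polynomial with constant term $1$ is invertible in $\cR$. Hence \eqref{eq:p}--\eqref{eq:v} have a unique solution over $\cR$ for every $\vm u$, it is given by \eqref{eq:T}, and $\vm T$ is invertible over $\cR$.

\begin{lemma}\label{lem:protocol}
Suppose each node $j$ holds $\vm u_j\in\cR^M$. In at most $2(N+1)$ rounds, every node $j$ can obtain the block $\vm v_j$ of $\vm T\vm u$. The number of symbols of $\mathbb F_Q$ sent by each node is $Mr(N)$ for $K=3$. For $K=5$ it is $(\frac32+o(1))Mr(N)$ as $N\to\infty$, independently of $Q$.
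\end{lemma}
\begin{proof}
For a vector $\vm a$ over $\cR$, let $\vm a[d]$ be its homogeneous part of degree $d$, with $\vm a[-1]=0$. Each $\vm p_j[d]$ and $\vm q_j[d]$ consists of $Mr_d$ symbols, where $r_d=\binom{d+\nu-1}{\nu-1}$. Multiplication by any of the matrices $\vm A_j,\dots,\vm E_j$ raises the degree by exactly one.

The protocol runs in stages $d=0,\dots,N$. We show by induction that after stage $d$, node $j$ knows $\vm p_j$ and $\vm q_j$ up to degree $d$. At the start of stage $d$, node $j$ computes
\[
\vm p_j[d]=\vm A_j\vm u_j[d-1]+\vm B_j\vm q_j[d-1].
\]
For $K=3$, it sends $\vm p_j[d]=\vm q_{j+1}[d]$ to node $j+1$, and the stage is complete. For $K=5$, there are two kinds of stage.

\emph{Even $d$.} Each node $j$ sends $\vm p_j[d]$ to node $j+1$. Having received $\vm p_{j-1}[d]$, it computes
\[
\vm q_{j+1}[d]=\vm p_{j-1}[d]+\vm D_j\vm q_j[d-1]+\vm E_j\vm p_j[d-1]
\]
and sends this to node $j+1$ as well. Node $j$ retains $\vm p_{j-1}[d]$ and $\vm q_{j+1}[d]$ as side information.

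\emph{Odd $d$.} Node $j$ knows $\vm q_{j+1}[d-1]$ from the previous stage. It sends the single message
\[
\vm p_j[d]+\vm D_{j+1}\vm q_{j+1}[d-1]
\]
to node $j+2$. Node $j+2$ received $\vm p_{j+1}[d-1]$ in the previous stage. It adds $\vm E_{j+1}\vm p_{j+1}[d-1]$ to the message and, by \eqref{eq:q}, obtains $\vm q_{j+2}[d]$.

This completes the induction. After stage $N$, node $j$ computes $\vm v_j$ from \eqref{eq:v}.

For $K=5$, each node sends $2Mr_d$ symbols in an even stage and $Mr_d$ in an odd stage. Since $r_d$ is nondecreasing, its sums over even and over odd $d\le N$ differ by at most $r_N$. Finally, $r_N/r(N)=\nu/(N+\nu)\to0$.
\end{proof}

\subsubsection{Signaling over the Wireless Channel}
We use the following theorem of Kleinbock \cite[Theorem~1.1]{kleinbock}. Let $f_1,\dots,f_k$ be holomorphic on $\mathbb C^\nu$, with $1,f_1,\dots,f_k$ linearly independent over $\mathbb R$. Then, for almost every $\theta$ and every $\omega>(k-1)/2$, the inequality
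\[
\Big|a_0+\sum_{l=1}^ka_lf_l(\theta)\Big|\le\Big(\max_{l\ge1}|a_l|\Big)^{-\omega}
\]
has only finitely many integer solutions with $(a_1,\dots,a_k)\ne0$.

Apply this to the nonconstant monomials of degree at most $e$, with $k=r(e)-1$ and $\omega=k/2$. A nonzero integer polynomial vanishing at $\theta$ would give infinitely many solutions through its multiples. So there is a null set $\mathcal N$ with the following property. For every $\theta^*\notin\mathcal N$ and every $e\ge1$, there is $c_e>0$ such that
\begin{equation}\label{eq:dioph}
|f(\theta^*)|\ge c_e\|f\|^{-(r(e)-1)/2}
\end{equation}
for all nonzero $f\in\mathbb Z[\theta]$ of degree at most $e$. Here $\|f\|$ is the largest absolute value of a coefficient of $f$. We choose $\theta^*$ by Lemma~\ref{lem:cyclic} for this $\mathcal N$.

Write $\vm T^{-1}=\boldsymbol\Phi/\Delta$, where $\boldsymbol\Phi=\Delta_0\operatorname{adj}\vm T_0$ and $\Delta=\det\vm T_0$. Then $\Delta(0)=1$, $\Delta(\theta^*)\ne0$ and $\boldsymbol\Phi(\theta^*)=\Delta(\theta^*)\vm H$. Let $g$ be the largest degree of an entry of $\boldsymbol\Phi$, and put $r'=r(N+g)$. By Bertrand's postulate, we may choose the prime $Q$ with
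\begin{equation}\label{eq:Q}
P^{1/(r'+2)}\le Q\le2P^{1/(r'+2)}.
\end{equation}

\begin{lemma}\label{lem:wireless}
Fix $N$, and suppose each transmitter $j$ holds $\boldsymbol\xi_j\in\cR^M$. In one channel use with power at most $P$, every receiver $i$ can obtain the $i$th block of $\vm T^{-1}\boldsymbol\xi$. The error probability is at most $\delta(P)$, where $\delta(P)\to0$ as $P\to\infty$, uniformly in $\boldsymbol\xi$.
\end{lemma}
\begin{proof}
The constants in this proof do not depend on $P$ or $\boldsymbol\xi$. Lift $\boldsymbol\xi_j$ to a vector $\tilde{\boldsymbol\xi}_j$ of integer polynomials of degree at most $N$, with coefficients in $\{0,\dots,Q-1\}$. Transmitter $j$ sends $\vm x_j=\rho\,\tilde{\boldsymbol\xi}_j(\theta^*)$, where $\rho=c'\sqrt P/Q$ and $c'>0$ is small enough to meet the power constraint. Then
\[
\Delta(\theta^*)\,\vm y=\rho\,(\boldsymbol\Phi\tilde{\boldsymbol\xi})(\theta^*)+\Delta(\theta^*)\,\vm z.
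\]
Each entry of $\boldsymbol\Phi\tilde{\boldsymbol\xi}$ is an integer polynomial of degree at most $N+g$ with coefficients of size $O(Q)$. By \eqref{eq:dioph} and \eqref{eq:Q}, distinct polynomials of this kind give received points at distance at least
\[
c''\sqrt P\,Q^{-(r'+1)/2}\ge c'''P^{1/(2r'+4)}.
\]
This tends to infinity, while the noise variance is fixed. So minimum-distance detection at each antenna recovers its polynomial with vanishing error probability. Receiver $i$ reduces its polynomials to $\cR$ and multiplies them by the inverse of $\Delta$ in $\cR$.
\end{proof}

\subsubsection{Receivers Cooperation}
In each channel use, transmitter $j$ has a data symbol $\vm a_j\in\cR^M$ and sets $\boldsymbol\xi_j=\vm a_j$. By Lemma~\ref{lem:wireless}, the receivers obtain the blocks of $\vm u=\vm T^{-1}\vm a$. They run the protocol of Lemma~\ref{lem:protocol}, and receiver $j$ obtains $\vm v_j=\vm a_j$.

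\subsubsection{Transmitters Cooperation}
The transmitters first run the protocol with $\vm u=\vm a$, and obtain the blocks of $\boldsymbol\xi=\vm T\vm a$. They then signal as in Lemma~\ref{lem:wireless}, and receiver $j$ obtains the $j$th block of $\vm T^{-1}\boldsymbol\xi=\vm a$.

\medskip
In both cases, the protocols for successive channel uses run in a pipeline. Leaving the last $2(N+1)$ channel uses idle allows all of them to finish, at a cost that vanishes as $n\to\infty$. The same messages are scheduled whether or not a detection error occurs, so their entropy is bounded by the symbol count of Lemma~\ref{lem:protocol}.

Now draw independent random codebooks with symbols uniform on $\cR^M$. Each user sees a memoryless channel with symbol error probability at most $\delta(P)$. By Fano's inequality, its mutual information is at least $(1-\delta(P))Mr(N)\log Q-1$, and every smaller rate is achievable by all users simultaneously. By \eqref{eq:Q}, the DoF per user is $Mr(N)/(r'+2)$. The load is at most the symbol count of Lemma~\ref{lem:protocol} divided by $r'+2$.

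Since $g$ does not depend on $N$, we have $r(N)/(r'+2)\to1$ as $N\to\infty$. The DoF therefore tends to $M$, and the load tends to $M$ for $K=3$ and to $3M/2$ for $K=5$. This completes the proof of Theorem~\ref{thm:exact}.

\appendices
\section{Preliminaries on Linear Algebra}\label{app:algebra}

\begin{lemma}\label{lem:position}
The following hold for almost every $\vm H$ and every labeling of the users.
\begin{enumerate}
\item[(a)] For odd $K\ge5$, in each of the five intersections in \eqref{eq:L} the two subspaces sum to $\cV$. Also, $\cL_1+\cL_2+\cL_3=\cV$.
\item[(b)] For $K=3$, we have $\cZ_1+\cZ_2=\cV$ and $(\cZ_1\cap\cZ_2)+\cZ_3=\cV$.
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to find one matrix $\vm H^0$ at which the claims hold and at which the forms defining each $\cU_\cJ$ (in (b), each $\cZ_i$) are linearly independent. Indeed, these subspaces then have bases that are rational in $\vm H$ and regular at $\vm H^0$. By Cramer's rule, so does the intersection of two such subspaces whose sum at $\vm H^0$ is $\cV$. Each claim is thus implied by the nonvanishing of rational functions that are nonzero at $\vm H^0$, so it holds almost everywhere. There are finitely many labelings. By taking the Kronecker product of $\vm H^0$ with $\vm I_M$, we may assume that $M=1$.

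For $K=5$, let the $j$th output be $x_{j+1}+x_{j+2}$, with indices modulo five. Then
\begin{align*}
\cU_1&=\langle x_1,x_2+x_3\rangle,&\cU_{23}&=\langle x_2,x_3,x_4,x_5\rangle,\\
\cU_{24}&=\langle x_2,x_3,x_4,x_1+x_5\rangle,&\cU_{25}&=\langle x_1,x_2,x_5,x_3+x_4\rangle,\\
\cU_{14}&=\langle x_1,x_4,x_5,x_2+x_3\rangle,&\cU_{15}&=\langle x_1,x_2,x_3,x_5\rangle,\\
\cU_{34}&=\langle x_1,x_3,x_4,x_5\rangle,&\cU_{35}&=\langle x_3,x_4,x_5,x_1+x_2\rangle.
\end{align*}
The two spaces in each row sum to $\cV$. Their intersections are
\begin{align*}
\cL_1&=\langle x_2+x_3\rangle,&\cL_2&=\langle x_2,x_1+x_5,x_3+x_4\rangle,\\
\cL'&=\langle x_1,x_5,x_2+x_3\rangle,&\cL''&=\langle x_3,x_4,x_5\rangle.
\end{align*}
Hence $\cL'+\cL''=\cV$, $\cL_3=\langle x_5\rangle$ and $\cL_1+\cL_2+\cL_3=\cV$.

For larger odd $K$, keep this channel on the core and pair each $a\in\cA$ with a distinct $b\in\cB$. Let the output at $a$ be $x_b$ and the output at $b$ be $x_a$. Each space listed above then acquires the same direct summand $\langle x_i:i\in\cA\cup\cB\rangle$, and the claims persist.

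For $K=3$, let the $j$th output be $x_{j+1}$. Then $\cZ_j=\langle x_j,x_{j+1}\rangle$, and (b) is immediate.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cyclic}]
Given a complex matrix $\vm X$ of size $KM\times KM$, put $\vm v=\vm X\vm u$. We construct parameters $\theta(\vm X)$, rational in $\vm X$, for which \eqref{eq:p}--\eqref{eq:v} hold identically in $\vm u$.

Let $K=5$, and let $\vm X^0$ be the matrix given by $\vm v_{j+1}=\vm u_{j-1}$. Its submatrix with block rows $j-1,j$ and block columns $j+2,j+3$ is the identity. Whenever this submatrix of $\vm X$ is invertible, we can solve for $\vm u_{j+2},\vm u_{j+3}$ in terms of $\vm v_{j-1},\vm v_j,\vm u_{j-1},\vm u_j,\vm u_{j+1}$. Substituting in the expression for $\vm v_{j+1}$ gives an identity
\begin{equation}\label{eq:elim}
\vm v_{j+1}-(\vm I+\vm C_{j+1})\vm u_{j+1}=\vm p_{j-1}+\vm w_j.
\end{equation}
Here $\vm p_{j-1}$ is a linear function of $(\vm u_{j-1},\vm v_{j-1})$, and $\vm w_j$ is a linear function of $(\vm u_j,\vm v_j)$.

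Define $\vm q_{j+1}$ as the left-hand side of \eqref{eq:elim}, so that \eqref{eq:v} holds. Expressing $\vm v_j$ through $\vm u_j$ and $\vm q_j$ puts $\vm p_j$ in the form \eqref{eq:p}. If $\vm A_j$ is invertible, then $\vm u_j$ and $\vm v_j$ are linear functions of $(\vm p_j,\vm q_j)$. Hence $\vm w_j=\vm D_j\vm q_j+\vm E_j\vm p_j$, and \eqref{eq:elim} becomes \eqref{eq:q}. At $\vm X^0$ the construction gives $\vm A_j=\vm I$, $\vm C_j=-\vm I$ and $\vm B_j=\vm D_j=\vm E_j=\vm 0$. So every step is defined there, and $\Delta_0=1$.

For $K=3$, let $\vm X^0$ be given by $\vm v_{j+1}=\vm u_j$. Use $\vm v_j$ to eliminate $\vm u_{j+2}$ from $\vm v_{j+1}$. This gives $\vm v_{j+1}-(\vm I+\vm C_{j+1})\vm u_{j+1}=\vm p_j$, with $\vm p_j$ a linear function of $(\vm u_j,\vm v_j)$. Define $\vm q_j$, $\vm A_j$ and $\vm B_j$ as before. Again $\Delta_0=1$ at $\vm X^0$.

In both cases, $\theta(\vm X)$ is defined and $\Delta_0(\theta(\vm X))\ne0$ outside a proper algebraic set. There the equations determine $\vm v$ uniquely, so $\vm T(\theta(\vm X))=\vm X$. Now $\vm T$ is a smooth map from $\{\Delta_0\ne0\}\subset\mathbb C^\nu$ to a space of the same dimension, so it takes null sets to null sets. Hence $\theta(\vm X)\notin\mathcal N$ for almost every $\vm X$. Matrix inversion also preserves null sets, and we take $\theta^*=\theta(\vm H^{-1})$.
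\end{proof}

\section{Proof of Lemma~\ref{lem:common}}\label{app:common}
In this appendix, all signals denote blocks of $n$ channel uses, and $W=(W_1,\dots,W_K)$. We use the standard maximum-entropy bound: a vector of $k$ Gaussian integers whose entries have average second moment at most $\sigma^2$ has entropy at most $k\log(1+\sigma^2)+O(k)$. The same bound holds for the differential entropy of a complex vector.

In both scenarios, the estimates of all the messages are functions of $\vm y$. By Fano's inequality,
\[
nR\le I(W;\vm y)+\eta\le H(\fl{\vm x})+I(W;\vm y\,|\,\fl{\vm x})+\eta.
\]
The vector $\vm y-\vm H\fl{\vm x}$ is the noise plus a vector with bounded entries. Hence
\[
I(W;\vm y\,|\,\fl{\vm x})\le h(\vm y-\vm H\fl{\vm x})-h(\vm z)=O(n).
\]
Taking the coordinates as the basis of $\cV$, we obtain
\begin{equation}\label{eq:uncond}
H([\cV])\ge nR-\eta.
\end{equation}

\textbf{Receivers cooperation.}
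Let $S_i=\fl{\vm y_i}$, and let $F=\vm y-\fl{\vm y}$ collect the fractional parts at all receivers. Since $(S_i,F)$ determines $\vm y_i$, (a) holds. Part (b) follows from the power constraint and the maximum-entropy bound.

By Fano's inequality, $\HF(W_i\,|\,V_i)\le\eta$, and $W_i$ determines $\vm x_i$. The entries of $\fl{\vm H_i\vm x}-S_i$ have bounded second moments, so this vector has entropy $O(n)$. This proves (c).

The variable $F$ takes values in a unit cube, so $h(F)\le0$. Given $\vm x$, it is a translate of $\vm z$ modulo the integer lattice. A Gaussian reduced modulo the lattice has a bounded density, so $h(F\,|\,\vm x)\ge-O(n)$. Thus $I(\vm x;F)=O(n)$, and (d) follows from \eqref{eq:uncond}.

\textbf{Transmitters cooperation.}
Let $F$ be constant and $S_i=(W_i,\fl{\vm H_i\vm x})$. Part (a) holds because $S_i$ contains $W_i$. The view $V_i$ determines $\vm x_i$ and contains $\fl{\vm H_i\vm x}$, which gives (c). Part (d) is \eqref{eq:uncond}. Finally,
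\begin{align*}
H(W_i\,|\,\fl{\vm H_i\vm x})&\le H(W_i\,|\,\vm y_i)+I(W;\vm y_i\,|\,\fl{\vm H_i\vm x})\\
&\le\eta+h(\vm y_i-\fl{\vm H_i\vm x})-h(\vm z_i)\le\eta.
\end{align*}
Since $H(\fl{\vm H_i\vm x})\le nM\log P+O(n)$, part (b) follows.\hfill$\square$

\end{document}
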